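# A necessary and sufficient condition for entanglement between the trajectories of two Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract:** We ask when the motion of two overdamped Brownian particles, each in its own heat bath, cannot be prepared by mixing independent particles. Existing tests of this classical analog of entanglement are sufficient conditions on the state at one time. We pose the question for whole trajectories and answer it for smooth nonlinear forces in any dimension. The trajectories are entangled if and only if a mixed curl of the force, weighted by the temperatures, is not identically zero. For an interaction potential this means that the temperatures differ. The amount of entanglement then grows logarithmically as the sampling time decreases, and we obtain the exact coefficient. It is attained by a witness that is built from locally measured velocities and is valid at every sampling time.

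&nbsp;

Diffusion has been compared with quantum mechanics ever since Fürth found an uncertainty relation for Brownian motion and Nelson introduced forward and backward velocities [1]. Allahverdyan, Khrennikov and Nieuwenhuizen carried the comparison to entanglement [2]. They call two particles entangled when the distribution of the coordinates $q_n$ and osmotic velocities $u_n$ at one time is not a mixture of products of admissible one-particle distributions. Theerthagiri and Ciliberto observed this effect in two coupled RC circuits [3]. Their entanglement coefficient $E_c$ settles near 0.85, below the threshold 1, when the coarsening time $\Delta$ is less than $1/40$ of the relaxation time $\tau$.

The condition $E_c<1$ is only sufficient. As Ref. [3] points out, the $u_n$ require a joint measurement of both particles, and $E_c$ hardly responds to a temperature difference. Moreover, the test does not say whether the correlations are out of reach of two non-interacting particles that receive the same external signal.

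In this letter we define entanglement by this last requirement. We find exactly when it occurs, how large it is at fine time resolution, and how to detect it with local measurements. The work is theoretical, and all proofs are in the Supplementary material (SM).

Later studies have proposed other classical uncertainty relations [4] and other variance witnesses [5]. The effect of a shared environment on equal-time mutual information was examined in Ref. [6]. The relation between couplings and temperatures that appears below is known as a condition for detailed balance [7], and asymmetric cross-correlations are an established sign of dissipation [8]. Our measure of entanglement is a form of Wyner's common information [9], which has a closed expression for Gaussian vectors [10] but rarely otherwise. To our knowledge, none of these works decides which Langevin trajectories are mixtures of independent ones.

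We consider two particles with coordinates $q_1,q_2\in\mathbb R^d$, observed during $0\le s\le t$:

$$R\dot q_n=f_n(q_1,q_2)+\eta_n .\tag{1}$$

The white noises $\eta_n$ are independent, with intensity $2k_BT_nR>0$ in each component. The forces are smooth, and each of their derivatives of order one or higher is bounded. The initial distribution satisfies $\langle e^{c|q(0)|^2}\rangle<\infty$ for some $c>0$. Stationarity is not assumed.

The circuit of Ref. [3] is the stationary case with $d=1$ and

$$f_1=-A_1q_1+Kq_2,\qquad f_2=-A_2q_2+Kq_1 .\tag{2}$$

We denote its relaxation rates by $\gamma_-<\gamma_+$, its slow unit eigenvector by $(e_1,e_2)$, and set $\tau=2R/(A_1+A_2)$.

Two examples show why a stronger notion is needed (SM VIII). First, two identical uncoupled circuits give $E_c<1$ at every $\Delta>0$, through the finite resolution alone. Second, take the uncoupled circuits

$$R\dot q_n=-R\gamma_+q_n+Re_n\lambda(s)+\eta_n ,\qquad 
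\langle\lambda(s)\lambda(0)\rangle=\frac{k_BT}{R}\,\frac{\gamma_+^2-\gamma_-^2}{\gamma_-}\,e^{-\gamma_-|s|},\tag{3}$$

fed by one Gaussian signal $\lambda$. Their trajectories have exactly the law of the coupled circuit at $T_1=T_2=T$. They therefore give the same $E_c$, with the same dependence on $\Delta$ and on the measurement delay.

We accordingly define a *local model* as follows. An arbitrary random object $\lambda$, which may be an entire signal, is shared by the particles. Given $\lambda$, they are independent and obey

$$\dot q_n=V_n+\eta_n/R ,\tag{4}$$

each with its own bath at $T_n$. The forward coarse-grained velocity $V_n$ may depend in any way on time, on $\lambda$ and on the past of particle $n$. We require only that $\int_0^t|V_n|^2ds<\infty$ almost surely. This admissibility condition takes the place of the uncertainty relation in Ref. [2]. The trajectories are *entangled* if no local model has their law.

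To quantify entanglement we assign to a model the action

$$\mathcal A=\sum_{n=1,2}\frac{R}{4k_BT_n}\int_0^t\langle|V_n|^2\rangle\,ds .\tag{5}$$

Let the positions be recorded at multiples of $\Delta=t/N$. Among the models that reproduce the law of this record, take the infimum of $\mathcal A$ over local ones. Subtract the infimum over all models, in which $V_n$ may depend on both particles. We call the difference $\mathcal E(\Delta)$. It is the price of replacing the interaction by a common cause, in analogy with the entanglement of formation. It equals Wyner's common information between the two records, given $q(0)$ (SM I).

The answer is governed by the $d\times d$ matrix

$$\kappa_{\mu\nu}(q)=\frac{1}{R\sqrt{T_1T_2}}\left(T_2\frac{\partial f_{1\mu}}{\partial q_{2\nu}}-T_1\frac{\partial f_{2\nu}}{\partial q_{1\mu}}\right).\tag{6}$$

We write $\|\kappa\|_1$ for the sum of its singular values. We prove three statements.

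**(A) Criterion.** *The trajectories are entangled if and only if $\kappa\not\equiv0$. If $\kappa\equiv0$, there is a local model of finite action, and $\mathcal E(\Delta)$ is bounded. In general, if the trajectory law is written as $pP_{\rm loc}+(1-p)P'$, with $P_{\rm loc}$ the law of a local model and $P'$ any probability law, then*

$$p\le{\rm Prob}\{\kappa(q(s))=0\ \text{ for all } s\le t\}.\tag{7}$$

**(B) Amount.** *As $\Delta\to0$,*

$$\frac{\mathcal E(\Delta)}{\ln(t/\Delta)}\longrightarrow\frac1\pi\int_0^t\big\langle\|\kappa(q(s))\|_1\big\rangle\,ds .\tag{8}$$

**(C) Witness.** *Let $v_{n,j}=[q_n((j+1)\Delta)-q_n(j\Delta)]/\Delta$. Take any $\Delta$, any block of $M$ consecutive steps, and any orthogonal matrix $O$, which may depend on the record up to the start of the block. Every local model satisfies*

$$|\mathcal H|\le\Big(\overline{V_1^2}\;\overline{V_2^2}\Big)^{1/2},\qquad 
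\mathcal H=\frac1{\pi M}\sum_{j\ne k}\frac{\langle v_{1,j}\cdot O\,v_{2,k}\rangle}{j-k},\tag{9}$$

*where $\overline{V_n^2}$ is the time average of $\langle|V_n|^2\rangle$ over the block. Applied to successive short blocks, Eq. (9) gives a lower bound on the action with the same leading coefficient as Eq. (8).*

For forces that derive from a potential $U$, Eq. (6) becomes

$$\kappa=\frac{T_1-T_2}{R\sqrt{T_1T_2}}\,\nabla_1\nabla_2U .$$

Interacting particles are thus entangled exactly when $T_1\neq T_2$. If $\kappa\ne0$ almost everywhere, Eq. (7) gives $p=0$, however small the temperature difference. Not even a small fraction of the runs can then be attributed to a common cause. In the sense of the local and separable weights of Ref. [11], the entanglement is maximal. The mutual information of the two trajectories given $q(0)$ is always finite, so it does not show this transition.

We now apply the results to the circuit. It is entangled in the single-time sense of Ref. [2] whenever $K\ne0$ (SM VIII). Entanglement of its trajectories requires $K(T_2-T_1)\neq0$, so it is a strictly stronger property. In terms of the entropy production rate $\dot S$, Eq. (8) reads

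$$\frac{\mathcal E(\Delta)}{t}\simeq\frac{|K(T_2-T_1)|}{\pi R\sqrt{T_1T_2}}\ln\frac1\Delta=\frac1\pi\sqrt{\frac{2\dot S}{k_B\tau}}\;\ln\frac1\Delta .\tag{10}$$

Unlike $E_c$, the entanglement measures the distance from equilibrium.

The witness needs only the two voltage time series, and no conditional probability has to be estimated. For $O=1$ and $M\to\infty$ it is, at every $\Delta$,

$$\mathcal H=\frac{2k_BK(T_2-T_1)}{\pi R^2}\,\frac{h(\gamma_+)-h(\gamma_-)}{\gamma_+^2-\gamma_-^2},\qquad 
h(\gamma)=-\frac{4}{\Delta^2}\sinh^2\!\Big(\frac{\gamma\Delta}{2}\Big)\ln\!\big(1-e^{-\gamma\Delta}\big).\tag{11}$$

It is nonzero exactly when the trajectories are entangled, and it then diverges as $\ln(1/\Delta)$.

In conclusion, we have replaced a sufficient single-time test by a necessary and sufficient criterion for trajectories, together with an asymptotically optimal witness. The isothermal circuit can be imitated by a common signal, whereas the two-temperature circuit cannot. Two limits should be kept in mind. A record with finite $\Delta$ always has some local model, so an experiment can only exclude those whose velocities are too small for Eq. (9). Also, the results concern the overdamped equation (1), which describes a real system only for $\Delta$ well above the momentum relaxation time.

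---

# Supplementary material

## I. THE ACTION AND THE COMMON INFORMATION

In the variables $x_n=q_n\sqrt{R/2k_BT_n}$, Eq. (1) becomes $dx=b(x)ds+dW$, with $W$ a standard Brownian motion, and

$$\kappa_{\mu\nu}=\partial_{2\nu}b_{1\mu}-\partial_{1\mu}b_{2\nu}.$$

A model reads $dx=\beta\,ds+dW$ and has action $\frac12\int\langle|\beta|^2\rangle ds$.

Constants $C$ never depend on $\Delta$. We write $t_j=j\Delta$, $\delta_jx=x(t_{j+1})-x(t_j)$, and $\bar x$ for the piecewise linear interpolation of the samples. By Gronwall's inequality, $x(s)$ and $[x(s)-x(s')]/|s-s'|^{1/2}$ have Gaussian tails, uniformly in $s,s'\le t$.

Let $\mathbb W$ be the law of free Brownian motion with the same initial distribution. By Girsanov's theorem, the true law $P$ has a density $\rho$ with respect to $\mathbb W$:

$$\ln\rho=\int_0^t b\cdot dx-\frac12\int_0^t|b|^2ds .\tag{S1}$$

We use two known facts for processes with a given starting point [12].

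- If $\beta$ is adapted and $\int|\beta|^2ds<\infty$ almost surely, the law $Q$ of $x$ is absolutely continuous with respect to Wiener measure. Its relative entropy obeys ${\rm KL}(Q\|\mathbb W)\le\frac12\int\langle|\beta|^2\rangle ds$.
- Every $Q$ of finite relative entropy arises from a drift for which equality holds.

Conditioning independent particles on their initial positions leaves them independent, so we include $x(0)$ in $\lambda$. Let $X=(X_1,X_2)$ be the record, with laws $P_\Delta$ and $\mathbb W_\Delta$ under $P$ and $\mathbb W$. Filling the gaps between samples with Brownian bridges does not change the relative entropy. The least action over all models is therefore ${\rm KL}(P_\Delta\|\mathbb W_\Delta)$, which is at most $\frac12\int\langle|b|^2\rangle ds\le C$.

Now let $\lambda$ make $X_1$ and $X_2$ independent, and apply the same argument to each particle given $\lambda$. By the chain rule, the least action compatible with this $\lambda$ is

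$${\rm KL}(P_\Delta\|\mathbb W_\Delta)+I(X;\lambda\,|\,x(0)),\tag{S2}$$

where $I$ is the mutual information. Hence $\mathcal E(\Delta)=\inf I(X;\lambda\,|\,x(0))$ over all such $\lambda$. Eq. (S2) also holds with complete trajectories in place of the record.

## II. TWO FACTORIZATION LEMMAS

We say that a function $\Phi(X_1,X_2)$ *splits with cost* $c$ if

$$\Phi=\Phi_1(X_1)+\Phi_2(X_2)+\big(a_1(X_1),a_2(X_2)\big),\qquad c=\tfrac12\langle\|a_1+a_2\|^2\rangle .$$

Here the $a_n$ take values in a real separable Hilbert space, the $\Phi_n$ may equal $-\infty$, and the average is under the true law. Costs add when functions are added, by taking direct sums.

**Lemma 1.** *Suppose the logarithm of the density of $(X_1,X_2)$ with respect to a product measure splits with cost $c$. Then some $\lambda$ makes $X_1$ and $X_2$ independent and has $I(X;\lambda)\le c$.*

*Proof.* This is the Hubbard–Stratonovich transformation; see Ref. [13] for related decompositions. Identify the Hilbert space with the square-summable sequences. Set $\lambda=a_1+a_2+\chi$, with $\chi$ a sequence of independent standard normal variables.

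By the Cameron–Martin formula, the density of $\lambda$ given $X$, relative to the law of $\chi$, is $\exp[(\lambda,a_1+a_2)-\|a_1+a_2\|^2/2]$. Its cross term cancels that of $\Phi$, so the joint density factorizes at fixed $\lambda$. The mutual information is at most the mean relative entropy of this shift, which is $c$. ∎

**Lemma 2.** *Let $y_n\in\mathbb R^D$ with $D\le2d$. Suppose $F(y_1,y_2)$ and its derivatives up to order $d+3$ are bounded by $\theta e^{\epsilon(|y_1|^2+|y_2|^2)}$. Then $F=(a_1(y_1),a_2(y_2))$, where $\|a_n\|^2$ and the squared local Lipschitz constant of $a_n$ are at most $C_\epsilon\theta e^{5\epsilon|y_n|^2}$.*

*Proof.* Use the Sobolev space $H^{d+2}(\mathbb R^D)$, which embeds in the bounded $C^1$ functions. The vector ${\rm ev}_y$ representing evaluation at $y$ is then bounded and Lipschitz in $y$. Take

$$a_1=\theta^{1/2}e^{2\epsilon|y_1|^2}{\rm ev}_{y_1},\qquad a_2=\theta^{-1/2}e^{-2\epsilon|\cdot|^2}F(\cdot,y_2).\qquad∎$$

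We fix $\epsilon$ so small that the Gaussian tails of Sec. I make all the averages below finite. Lemma 2 applies in particular to smooth functions whose derivatives grow polynomially.

## III. THE LOCAL MODEL FOR ZERO MIXED CURL

Let $\kappa\equiv0$, and consider the field $\tilde b=b-\big(b_1(x_1,0),\,b_2(0,x_2)\big)$. Its mixed curl vanishes. Its curl in the coordinates of particle 1 vanishes at $x_2=0$, and it does not depend on $x_2$, because

$$\partial_{2\nu}(\partial_{1\mu}b_{1\mu'}-\partial_{1\mu'}b_{1\mu})=\partial_{1\mu}\kappa_{\mu'\nu}-\partial_{1\mu'}\kappa_{\mu\nu}=0 .$$

The same holds for particle 2. Hence $\tilde b=\nabla F$ for some $F$.

By Itô's formula, up to terms that involve only one trajectory,

$$\ln\rho=F(x(t))-F(x(0))-\int_0^t\Psi(x(s))\,ds,\qquad \Psi=\tfrac12(|b|^2+\nabla^2F).$$

Apply Lemma 2 to $F$ and $\Psi$. The time integral becomes an inner product of square-integrable Hilbert-valued functions of $s$. So, given $x(0)$, $\ln\rho$ splits with finite mean cost. Lemma 1 and Eq. (S2) yield a local model of finite action. This model also reproduces every sampled record, so $\mathcal E(\Delta)$ is bounded.

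## IV. THE LOCAL WEIGHT

Here we prove Eq. (7). The obstruction is the discontinuity of Lévy's stochastic area [14]. We compare it with a weak continuity that all mixtures of products possess, in the spirit of Ref. [15]. We fix $x(0)$, work under $\mathbb W$, and take $\Delta=t/2^m$.

*Step 1: isolating one coordinate.* Fix $\nu$ and put $w=x_{2\nu}$. Let $F=\int_0^w b_{2\nu}\,dw'$, with the other coordinates held fixed, and let $G=b-\nabla F$. Then

$$\ln\rho=F(x(t))-F(x(0))+\int G\cdot dx-\tfrac12\int(|b|^2+\nabla^2F)\,ds .\tag{S3}$$

The field $G$ has no $w$ component. Its derivative $\partial_wG=\partial_wb-\nabla b_{2\nu}$ is bounded and Lipschitz. The particle-1 part of $\partial_wG$ is the column $\kappa_\nu$ of $\kappa$.

*Step 2: reflecting bridges.* Write $w=\bar w+\tilde w$. Let $\zeta_j=\int_{t_j}^{t_{j+1}}\tilde w\,dx$, taken over all coordinates other than $w$, and let $\zeta_{1,j}$ be its particle-1 part. On step $j$, replace $\tilde w$ by $-\tilde w$ if

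$$\kappa_\nu(x(t_j))\cdot\zeta_{1,j}>0 .$$

Where $\kappa_\nu=0$, use a fixed nonzero vector in this rule. Call the resulting path $x^*=(x_1,x_2^*)$.

Given all of $x_2$ and the path $x_1$ up to $t_j$, the vector $\zeta_{1,j}$ is a centered isotropic Gaussian. The decisions are therefore fair coin tosses, independent of $x_2$. It follows that $x_2^*$ is a Brownian motion with the same samples as $x_2$.

Each of the finitely many fixed reflection patterns preserves $\mathbb W$. Any property that holds almost surely for $x$ thus holds almost surely for $x^*$.

*Step 3: the change of $\rho$.* The first two terms of Eq. (S3) are unchanged. The change of the last term tends to zero, because $x^*-x\to0$ uniformly.

On a reflected step, the integrand $G$ changes by $-2\tilde w\,\partial_wG(x(t_j))$, with an error $O(\Delta)$ in $L^2$. By the Itô isometry given $w$, the integral changes by

$$-2\,\partial_wG(x(t_j))\cdot\zeta_j ,$$

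with an error $O(\Delta^{3/2})$ in $L^2$. The errors sum to $O(\Delta^{1/2})$.

Now average the contribution of step $j$, reflected or not, given the past at $t_j$. The particle-1 part gives

$$-2\big\langle(\kappa_\nu\cdot\zeta_{1,j})_+\big\rangle=-c_0\Delta\,|\kappa_\nu(x(t_j))|,$$

where $c_0>0$ is a numerical constant, by Brownian scaling. The particle-2 part gives zero, since the decision is independent of $x_2$ and this part of $\zeta_j$ is centered. Each step has variance $O(\Delta^2)$, so the fluctuations sum to a martingale of variance $O(\Delta)$. Therefore, in probability,

$$\rho(x^*)\to\rho(x)\,e^{-c_0\Lambda_\nu(x)},\qquad\Lambda_\nu(x)=\int_0^t|\kappa_\nu(x(s))|\,ds .\tag{S4}$$

*Step 4: mixtures do not change.* By Sec. I, for almost every $x(0)$ the measure $pP_{\rm loc}$ has a density

$$\int g_1^\lambda(x_1)\,g_2^\lambda(x_2)\,\varpi(d\lambda)\le\rho ,$$

with $g_n^\lambda\geq0$ and $\varpi$ a finite measure. Replace each $g_n^\lambda$ by $\min(g_n^\lambda,J)$ and call the result $\rho_J$. Let $\hat g_2^\lambda$ be the conditional mean of the truncated $g_2^\lambda$ given the samples. Since $x_2$ and $x_2^*$ have the same law and the same samples,

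$$\langle|\rho_J(x^*)-\rho_J(x)|\rangle\le2J\int\langle|g_2^\lambda-\hat g_2^\lambda|\rangle\,\varpi(d\lambda)\to0 ,\tag{S5}$$

by martingale convergence and dominated convergence.

*Step 5: iteration.* Suppose $\rho_J\le\rho\,e^{-kc_0\Lambda_\nu}$ almost surely. This is true for $k=0$. Evaluate the inequality at $x^*$ and pass to the limit, using Eqs. (S4) and (S5) and the continuity of $\Lambda_\nu$. The result is the same inequality with $k+1$.

Hence $\rho_J=0$ almost surely on $\{\Lambda_\nu>0\}$, for every $J$ and $\nu$. So $pP_{\rm loc}$ is carried by the paths along which $\kappa$ vanishes, and Eq. (7) follows.

If $\kappa\not\equiv0$, the path enters the open set $\{\kappa\neq0\}$ with positive probability, so $p<1$. Together with Sec. III this proves (A).

## V. THE WITNESS AND THE LOWER BOUND

In a local model, condition on $\lambda$ and on both histories up to the start of the block. The particles remain independent and $O$ is fixed. Let $m_{n,j}$ be the conditional mean of $v_{n,j}$. The noise does not contribute to it, so Jensen's inequality gives $\sum_j\langle|m_{n,j}|^2\rangle\le M\,\overline{V_n^2}$.

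Hilbert's inequality, with Schur's constant [16], states that

$$\Big|\sum_{j\ne k}\frac{a_j\cdot a'_k}{j-k}\Big|\le\pi\Big(\sum_j|a_j|^2\sum_k|a'_k|^2\Big)^{1/2}.$$

Apply it to $m_{1,j}$ and $Om_{2,k}$, and average using the Cauchy–Schwarz inequality. This proves Eq. (9). In the variables $x$ it implies that the action spent in the block is at least

$$\mathcal G=\frac1{\pi\Delta}\sum_{j\ne k}\frac{\langle\delta_jx_1\cdot O\,\delta_kx_2\rangle}{j-k}.$$

This quantity depends only on the law of the record, so we may evaluate it with the true dynamics.

Let $\mathcal L=\frac12\nabla^2+b\cdot\nabla$. On bounded time intervals, $e^{s\mathcal L}$ preserves polynomial bounds on a smooth function and its derivatives [17]. For $j>k$, the mean of $\delta_jx_{1\mu}$ given the past at $t_{k+1}$ is $\Delta\,\psi(x(t_{k+1}))$. Here $\psi$ is an average of $e^{s\mathcal L}b_{1\mu}$ over times $s\le(j-k)\Delta$. Thus $\psi$ and its gradient differ from $b_{1\mu}$ and its gradient by $O((j-k)\Delta)$.

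Dynkin's formula on step $k$ then gives, conditionally on the past at $t_k$,

$$\langle\delta_jx_{1\mu}\,\delta_kx_{2\nu}\rangle=\Delta^2\big[(b_{1\mu}b_{2\nu}+\partial_{2\nu}b_{1\mu})(x(t_k))+O((j-k)\Delta)\big],$$

with an error that grows at most polynomially in $x(t_k)$. Exchanging the particles and subtracting,

$$\langle\delta_jx_{1\mu}\,\delta_kx_{2\nu}-\delta_kx_{1\mu}\,\delta_jx_{2\nu}\rangle=\Delta^2\big[\kappa_{\mu\nu}(x(t_k))+O((j-k)\Delta)\big].\tag{S6}$$

Cut $[0,t]$ into a fixed number of blocks whose numbers of steps differ by at most one. Each has length $\ell=M\Delta$, and $\ln M=\ln N+O(1)$.

The errors in Eq. (S6) contribute $O(\ell^2)$ to $\mathcal G$. The harmonic sums $\sum_{j>k}(j-k)^{-1}$ differ from $\ln M$ by $O(1)$ on average over $k$. Hence

$$\mathcal G=\frac{\ln M}{\pi}\int_{\rm block}\langle{\rm tr}\,O^{\mathsf T}\kappa(x(s))\rangle\,ds+O(1).$$

Choose $O$ as the orthogonal polar factor of $\kappa$ at the start of the block. Since $\kappa$ is Lipschitz, the integrand is at least $\langle\|\kappa(x(s))\|_1\rangle-C\sqrt\ell$.

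Sum over the blocks and subtract the bounded term ${\rm KL}(P_\Delta\|\mathbb W_\Delta)$. Letting $\Delta\to0$ and then $\ell\to0$ gives

$$\liminf\frac{\mathcal E(\Delta)}{\ln N}\ge\frac1\pi\int_0^t\langle\|\kappa\|_1\rangle\,ds .\tag{S7}$$

This also completes the proof of (C).

## VI. THE SHORT TIME PROPAGATOR

Let $p_\Delta$ and $p^0_\Delta$ be the true and free transition densities.

**Lemma 3.** *We have*

$$\ln\frac{p_\Delta(x,x')}{p^0_\Delta(x,x')}=\int_{[x,x']}b\cdot dy+r_\Delta(x,x'),$$

*where the integral is along the straight segment. For small $\Delta$, the function $r_\Delta$ and its derivatives up to order $d+3$ are bounded by $C\Delta\,e^{\epsilon(|x|^2+|x'|^2)}$.*

*Proof.* Put $\sigma=\sqrt\Delta$, $y_u=x+u(x'-x)$ and $\Omega=1+|x|+|x'|$. Let $\xi_u$ be a standard Brownian bridge on $[0,1]$, and write $b_u=b(y_u+\sigma\xi_u)$. By Eq. (S1), $e^{r_\Delta}=\langle e^Y\rangle$ with

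$$Y=\int_0^1[b_u-b(y_u)]\cdot(x'-x)\,du+\sigma\int_0^1b_u\cdot d\xi_u-\frac{\sigma^2}2\int_0^1|b_u|^2du .$$

The bridge satisfies $d\xi=dB-\xi\,du/(1-u)$, with $B$ a Brownian motion. By Fernique's theorem,

$$\Theta=\sup_u|\xi_u|+\int_0^1\frac{|\xi_u|}{1-u}\,du$$

has Gaussian tails.

Taylor's formula and the Burkholder inequality give $Y=\sigma L+\sigma^2Q$. Here $L$ is linear in $\xi$ and has zero mean. Every $L^p$ norm of $L$, of $Q$ and of their derivatives in $(x,x')$ is $O(\Omega^2)$.

Also, $Y$ is a martingale with quadratic variation at most $C\sigma^2(\Omega+\sigma\Theta)^2$, plus a term bounded by $C(\sigma\Omega\Theta+\sigma^2\Theta^2+\sigma^2\Omega^2)$. For small $\sigma$, the exponential martingale bound and the Cauchy–Schwarz inequality therefore give $\langle e^{2|Y|}\rangle\le Ce^{C\sigma^2\Omega^2}$.

Now write

$$\langle e^Y\rangle-1=\langle e^Y-1-Y\rangle+\sigma^2\langle Q\rangle .$$

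Each derivative of $e^Y-1-Y$, including the zeroth, is bounded by $e^{|Y|}$ times a sum of products of at least two factors taken from $Y$ and its derivatives. Hence $\langle e^Y\rangle-1$ and its derivatives are $O(\sigma^2\Omega^Ce^{C\sigma^2\Omega^2})$.

Jensen's inequality gives $\langle e^Y\rangle\ge e^{-C\sigma^2\Omega^2}$. The same type of bound thus holds for the logarithm and its derivatives, which proves the lemma. ∎

## VII. THE UPPER BOUND

By Lemma 3, the logarithm of the density of the record relative to $\mathbb W_\Delta$ is

$$\int_0^tb(\bar x)\cdot d\bar x+\sum_j r_\Delta\big(x(t_j),x(t_{j+1})\big).$$

By Lemma 2 with $D=2d$, the sum splits with cost $O(N\Delta)=O(1)$. It remains to split the line integral. We use the blocks of Sec. V, and in this section $O(1)$ terms may depend on $\ell$.

*Revealing coarse positions.* At the start of each block, round every coordinate of $x$ to a multiple of $\sqrt\ell$, obtaining a point $z$. We include these points in $\lambda$. Their entropy is $O(1)$, because the second moments of $x$ are bounded. Conditioning on them multiplies the density by one indicator function for each particle, which does not affect splitting.

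*Green's formula.* On a block, written as $[0,\ell]$,

$$\begin{aligned}\int b(\bar x)\cdot d\bar x={}&\int b_1(\bar x_1(s),x_2(0))\cdot d\bar x_1(s)+\int b_2(x_1(\ell),\bar x_2(s))\cdot d\bar x_2(s)\\&+\iint_{s'<s}\dot{\bar x}_1(s)\cdot\kappa\big(\bar x_1(s),\bar x_2(s')\big)\,\dot{\bar x}_2(s')\,ds\,ds' .\end{aligned}\tag{S8}$$

To check this, integrate the first term of $\kappa$ over $s'$ and the second over $s$.

*A decomposition.* Let $\alpha_\mu$ be Hilbert-valued maps with bounds of the type in Lemma 2, possibly depending on $z$. Put $\phi=\sum_\mu\alpha_\mu(\bar x_n)\,\dot{\bar x}_{n\mu}$. On step $j$ write

$$\phi=\phi^0+\varrho,\qquad\phi^0=\sum_\mu\alpha_\mu(x_n(t_j))\,\frac{\delta_jW_{n\mu}}{\Delta} .\tag{S9}$$

The remainder is controlled by the Lipschitz constant of $\alpha$ times $|\delta_jx|^2/\Delta$, and by $\|\alpha\|$ times the drift. So $\langle\|\varrho\|^2\rangle=O(1)$. The values of $\phi^0$ on different steps are martingale differences. In particular, $\langle\|\int\phi\,ds\|^2\rangle=O(1)$.

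*The boundary terms.* Factorize each component of $b_1$ by Lemma 2. The first integral in Eq. (S8) becomes a sum of inner products between some $\int\phi\,ds$ and a function of $x_2(0)$. It therefore splits with cost $O(1)$. The second integral is treated in the same way.

*Factorizing $\kappa$.* The function $y\mapsto[\kappa(z+\sqrt\ell\,y)-\kappa(z)]/\sqrt\ell$ grows at most linearly and has bounded derivatives, uniformly in $z$ and $\ell\le1$. Factorize its entries by Lemma 2, and multiply each factor by $\ell^{1/4}$. Factorize the constant matrix $\kappa(z)$ by its singular value decomposition, giving each factor the square roots of the singular values.

The direct sum of these factorizations satisfies, throughout the block,

$$\kappa_{\mu\nu}(x)=\big(\alpha_{1\mu}(x_1),\alpha_{2\nu}(x_2)\big),\qquad
\sum_\mu\langle\|\alpha_{n\mu}(x_n(s))\|^2\rangle\le m:=\langle\|\kappa(z)\|_1\rangle+C\sqrt\ell .$$

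The constant $C$ is independent of $\ell$, because $(x(s)-z)/\sqrt\ell$ has uniformly Gaussian tails. With $\phi_1,\phi_2$ built from these maps, the double integral in Eq. (S8) is $\iint_{s'<s}(\phi_1(s),\phi_2(s'))\,ds\,ds'$.

*Splitting the double integral.* Let $\omega_k=\pi(k-\frac12)/\ell$ for $k\ge1$. The functions

$$\varphi_{1k}=\sqrt{2/\ell}\,\sin\omega_ks,\qquad\varphi_{2k}=\sqrt{2/\ell}\,\cos\omega_ks$$

form two orthonormal bases of $L^2[0,\ell]$, and $\int_0^s\varphi_{2k}=\varphi_{1k}(s)/\omega_k$. The double integral therefore equals $(a_1,a_2)$, with

$$a_n=\Big(\omega_k^{-1/2}\int_0^\ell\varphi_{nk}\,\phi_n\,ds\Big)_{k\ge1}.$$

Insert Eq. (S9). By Bessel's inequality, the part of $a_n$ coming from $\varrho$ has mean square $O(1)$. The parts coming from $\phi_1^0$ and $\phi_2^0$ have zero mean inner product, because $W_1$ and $W_2$ are independent.

Put $c_k=\langle\|\int\varphi_{nk}\phi_n^0\,ds\|^2\rangle$. Orthogonality of martingale differences and Parseval's identity give, respectively,

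$$c_k\le\frac m\Delta\sum_j\Big(\int_{t_j}^{t_{j+1}}\varphi_{nk}\,ds\Big)^2\le m,\qquad\sum_kc_k=\int_0^\ell\langle\|\phi_n^0\|^2\rangle\,ds\le Mm .$$

Since $1/\omega_k$ decreases with $k$,

$$\sum_k\frac{c_k}{\omega_k}\le m\sum_{k\le M}\frac1{\omega_k}\le\frac{m\ell}\pi(\ln M+2).$$

The block thus splits with cost at most $(m\ell/\pi)\ln M+O(\sqrt{\ln M})$.

Apply Lemma 1 conditionally on $x(0)$ and on the points $z$, and then use Eq. (S2). We obtain

$$\limsup\frac{\mathcal E(\Delta)}{\ln N}\le\frac1\pi\int_0^t\langle\|\kappa\|_1\rangle\,ds+Ct\sqrt\ell .$$

Letting $\ell\to0$ and combining with Eq. (S7) proves (B).

## VIII. THE COUPLED CIRCUITS

Write Eq. (2) as $f=-R\,\Gamma q$, with $\Gamma$ symmetric and positive definite. Let $\mathsf D={\rm diag}(D_1,D_2)$ with $D_n=k_BT_n/R$. The stationary covariance $\Sigma$ solves $\Gamma\Sigma+\Sigma\Gamma=2\mathsf D$.

*Uncoupled circuits at finite resolution.* For $K=0$, $A_1=A_2$ and $T_1=T_2$, the estimator of Ref. [3] is $u_{n,\Delta}=g\,q_n/\tau$, with $g=(\tau/\Delta)(1-e^{-\Delta/\tau})<1$. Hence $E_c=(1+g^2)/2<1$.

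*The model of Eq. (3).* For $D_1=D_2=D$, the circuit has spectral matrix $2D(\omega^2+\Gamma^2)^{-1}$. The stationary solution of Eq. (3) has spectral matrix

$$\frac{2D}{\omega^2+\gamma_+^2}\left[\mathbb 1+\frac{\gamma_+^2-\gamma_-^2}{\omega^2+\gamma_-^2}\,ee^{\mathsf T}\right].$$

The two matrices agree on both eigenvectors of $\Gamma$. Both processes are centered and Gaussian, so their laws coincide.

*Single-time entanglement.* We use the product form [18] of the variance test. Each admissible one-particle distribution obeys ${\rm Var}\,q_n\,{\rm Var}\,u_n\ge D_n^2$ [2]. Variances add for products, and the variance of a mixture is at least the mean variance. A separable state therefore has, for any $s_1,s_2>0$,

$${\rm Var}\Big(\frac{q_1}{s_1}\mp\frac{q_2}{s_2}\Big)\,{\rm Var}\Big(\frac{s_1u_1}{D_1}\pm\frac{s_2u_2}{D_2}\Big)\ge4 .$$

In the circuit, $u=\mathsf D\Sigma^{-1}q$. With $s_n^2=\Sigma_{nn}$ and the appropriate sign, the left side equals $4(1-|r|)/(1+|r|)$, where $r$ is the correlation coefficient of $q_1$ and $q_2$. The off-diagonal equation for $\Sigma$ reads $(A_1+A_2)\Sigma_{12}=K(\Sigma_{11}+\Sigma_{22})$. So the inequality is violated exactly when $K\neq0$.

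*Entropy production.* The heat flux given in Ref. [3] is $\dot Q=k_B(T_2-T_1)K^2/[R(A_1+A_2)]$. Thus $\dot S=\dot Q\,(1/T_1-1/T_2)=k_B\kappa^2\tau/2$, which gives Eq. (10).

*The witness.* Let $c(s)=\langle q_1(s)q_2(0)-q_2(s)q_1(0)\rangle$. The correlation matrix is $e^{-\Gamma s}\Sigma$ and $c(0)=0$, so $c(s)$ is proportional to $e^{-\gamma_+s}-e^{-\gamma_-s}$ for $s\geq0$. Its amplitude is fixed by

$$c''(0^+)=[\Gamma^2,\Sigma]_{12}=2[\Gamma,\mathsf D]_{12}=-\frac{2k_BK(T_2-T_1)}{R^2}.$$

For $j\ge1$,

$$\langle v_{1,j}v_{2,0}-v_{1,0}v_{2,j}\rangle=-\frac{c((j+1)\Delta)-2c(j\Delta)+c((j-1)\Delta)}{\Delta^2}.$$

Dividing by $\pi j$ and summing over $j$ gives Eq. (11).

Finally, with $y=e^{-\gamma\Delta}$ we have $\Delta^2h=-(1-y)^2\ln(1-y)/y$. Its derivative with respect to $y$ is $(1-y)\,[\,y+(1+y)\ln(1-y)\,]/y^2<0$. So $h$ is strictly increasing in $\gamma$, and $\mathcal H\neq0$ at every $\Delta$ whenever $K(T_2-T_1)\ne0$.
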